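# Interacting Principal–Agent Games with Type-by-Type Incentive Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** When several principals design mechanisms for their own teams, each principal's incentive constraints depend on the others' choices, and exact equilibrium can fail to exist. Roberson (2026) restores existence by allowing agents an ex ante regret of $\varepsilon$. His theorem requires continuous type densities and a baseline decision that agents obey whatever other teams do.

We prove existence, for every $\varepsilon>0$, when the regret of *every type* must be at most $\varepsilon$. We assume only what is usually assumed for Bayesian games: absolutely continuous information, compact decision spaces, and bounded payoffs that are measurable in types and continuous in decisions. The theorem also covers the ex ante bound and every $L^p$ bound in between. Letting $\varepsilon$ vanish extends Myerson's quasi-equilibrium theorem from finite games to this class. We also establish exact equilibrium in team contests with any number of members per team, without concavity or single crossing.

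## 1. Introduction

A firm that designs incentives for its employees must take account of its rivals, because their conduct changes what its employees gain by lying or disobeying. The mechanisms that one principal can use therefore depend on those used by the others, and the principals play a generalized game in the sense of Debreu (1952).

Myerson (1982) showed that this game may have no equilibrium, since a principal's feasible set can collapse under a small change in a rival's mechanism. For finite games he proved existence of a quasi-equilibrium, which weakens the principals' optimality. Roberson (2026) keeps their optimality exact and instead lets each agent have ex ante regret up to $\varepsilon>0$.

Roberson's theorem has two limitations. An ex ante bound can leave rare types with a large reason to deviate. Its hypotheses are also restrictive. In particular, each team must have a recommendation that is obeyed regardless of types and of the other teams' decisions. This fails in simple games with hidden actions.

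Theorem 1 removes both limitations. It bounds the regret of every type, requires no baseline decision, and requires no continuity in types. Corollary 1 then gives a quasi-equilibrium with exact incentive compatibility under the same assumptions. Theorem 2 concerns contests. Roberson proves exact existence for one-member teams and leaves larger teams open. We prove it for teams of any size.

The main difficulty is contagion. A small change in a rival's mechanism can destroy the incentives of a small set of types. If the principal adjusts her mechanism for these types, she disturbs the teammates who consider them likely, then the types who consider those teammates likely, and so on. We stop this process after a random number of rounds. Each type lies at the boundary in at most one round, so its expected regret rises only slightly.

Section 2 reviews related work and Section 3 gives an example. Sections 4 and 5 set out the model and assumptions. Sections 6 and 7 state the approximate and exact results, and Section 8 concludes. The proofs are in Appendices A and B.

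## 2. Related Literature

The first related literature concerns interacting principals. Myerson (1982) introduced the model and obtained quasi-equilibria as limits of fixed points with positive tolerances. Roberson (2026) is the closest work. We use his model and, like him, mix with an exactly incentive-compatible mechanism to create slack. Attar, Campioni, and Piaser (2023) and Forges, Koessler, and Salamanca (2024) study the extensive form, in which a deviating principal need not obtain her preferred continuation equilibrium. Corollary 1(b) relates our result to that approach by a limiting argument in the style of Simon and Zame (1990).

The second literature represents strategies by the laws they induce. It begins with Milgrom and Weber (1985) and Balder (1988), and was applied to mechanisms by Kadan, Reny, and Swinkels (2017). Our closed-graph lemma adapts Roberson's use of this method, including his continuous randomized action rules and his redirection of null sets of reports.

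The third literature concerns the stability of approximate equilibria. Ex ante approximate Bayesian equilibria are stable under perturbations of the prior (Engl, 1995). Interim ones are exposed to contagion (Rubinstein, 1989; Kajii and Morris, 1998). Iterating belief operators, and letting exceptional types re-optimize while the others' play is held fixed, go back to Monderer and Samet (1989). A random threshold on levels of knowledge was used for coordinated attack by Varghese and Lynch (1996). We combine these ideas for mechanisms that must both elicit types and secure obedience.

## 3. An Example

The following is a hidden-action version of Myerson's cycle. There are two teams, each with one agent and no private information. Agent $j$ chooses $x_j\in\{0,1\}$, and principal $j$ receives $x_j$. The agents receive
$$u_1=x_1(1-2x_2),\qquad u_2=x_2(2x_1-1).$$
A mechanism is the probability $\alpha_j$ of recommending $1$. Neither agent has an action that is optimal against both actions of the rival, so Roberson's theorem does not apply.

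Suppose first that each recommendation that is used must be $\varepsilon$-optimal *once it has been received*, where $0\le\varepsilon<1$. Principal 1's unique best response is $\alpha_1=1$ if $\alpha_2\le(1+\varepsilon)/2$, and $\alpha_1=0$ otherwise. Principal 2's is $\alpha_2=1$ if $\alpha_1\ge(1-\varepsilon)/2$, and $\alpha_2=0$ otherwise. An equilibrium would be pure, with $\alpha_1=1-\alpha_2$ and $\alpha_2=\alpha_1$. Hence there is none.

Now measure regret before the recommendation arrives. When $\alpha_1<1/2<\alpha_2$, the constraints are $\alpha_1(2\alpha_2-1)\le\varepsilon$ and $\alpha_2(1-2\alpha_1)\le\varepsilon$. For $0<\varepsilon\le1/3$, both bind at
$$\alpha_1=\frac{1-4\varepsilon+\sqrt{1+16\varepsilon^2}}4,\qquad \alpha_2=\alpha_1+2\varepsilon,$$
which is therefore an equilibrium. As $\varepsilon\downarrow0$, it converges to the exactly incentive-compatible profile $(1/2,1/2)$.

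## 4. Model

### 4.1 Primitive Spaces

There are $N$ teams. Team $j$ consists of a principal and a nonempty finite set $I_j$ of agents. Agent $i$ has a type space $T_i$ and an individual decision space $A_i$. Principal $j$ controls a team-level decision in $Z_j$. Put
$$T^j=\prod_{i\in I_j}T_i,\qquad D_j=Z_j\times\prod_{i\in I_j}A_i .$$
The type profile has law $H$, with individual marginals $H_i$. The utilities $u_i$ of the agents and $\pi_j$ of the principals may depend on all types and all teams' decisions.

### 4.2 Timing

Each principal chooses a *mechanism*, a Borel kernel $m_j$ from $T^j$ to $D_j$, which is observed within her team. Agents learn their types and report privately. The mechanism draws a team-level decision $z$ and recommendations $(x_i)_{i\in I_j}$. Agent $i$ observes $(z,x_i)$ and chooses his actual decision.

A *plan* for agent $i$ is a pair $(r,a)$, consisting of a report $r\in T_i$ and a Borel action rule $a:Z_j\times A_i\to A_i$. The *honest* plan of type $t$ is $(t,\mathrm{id})$, where $\mathrm{id}(z,x_i)=x_i$.

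### 4.3 Principals' Problems

Fix a mechanism profile $m$. When everyone is honest, let $V_j(m)$ be principal $j$'s expected utility and $U_i(t;m)$ the conditional expected utility of type $t$ of agent $i$. The *regret* $R_i(t;m)\ge0$ is the supremum, over all plans, of that type's gain from a unilateral deviation.

**Definition.** Let $\varepsilon\ge0$ and $p\in[1,\infty]$. A mechanism $m_j$ is *$(\varepsilon,p)$-incentive compatible* against $m_{-j}$ if
$$\|R_i(\cdot\,;m_j,m_{-j})\|_{L^p(H_i)}\le\varepsilon\qquad\text{for every }i\in I_j .$$
A profile $m$ is an *$(\varepsilon,p)$-equilibrium* if each $m_j$ maximizes $V_j(\cdot,m_{-j})$ among the mechanisms that are $(\varepsilon,p)$-incentive compatible against $m_{-j}$.

The case $p=1$ is Roberson's concept, with regret computed over all reports as in the last assertion of his Theorem 1. The case $p=\infty$ is the type-by-type bound. When $\varepsilon=0$, the value of $p$ is irrelevant and we speak of *exact* incentive compatibility.

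## 5. Mechanism Topology and Strategy Spaces

### Assumptions

**Assumption 1.** Each $T_i$ is a standard Borel space. Each $Z_j$ and $A_i$ is a nonempty compact metric space.

**Assumption 2.** The prior $H$ is absolutely continuous with respect to $\lambda=\bigotimes_iH_i$.

**Assumption 3.** The functions $u_i$ and $\pi_j$ are bounded, Borel in types, and continuous in decisions.

To define beliefs at every type, fix for each $i$ a Borel version $h_i$ of $h=dH/d\lambda$ whose integral over the other agents' types equals one for every $t_i$. Such a version exists: set it equal to $1$ at the null set of exceptional $t_i$. Any such choice will do.

### Principal Strategy Spaces

Let $(X,\mu)$ be a standard Borel probability space and $K$ a compact metric space. Write $\mathcal L(X,K)=L^1(\mu;C(K))$ for the separable Banach space with norm $\|f\|=\int\max_K|f|\,d\mu$. Write $\mathcal Y(X,K)$ for the set of kernels from $X$ to $K$, identified when they agree almost everywhere. The pairing
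$$\langle f,m\rangle=\iint f(\xi,y)\,m(dy\mid\xi)\,\mu(d\xi)$$
makes $\mathcal Y(X,K)$ a convex subset of the dual of $\mathcal L(X,K)$. It is compact and metrizable in the weak\* topology (see Balder, 1988).

Give $T^j$ the measure $\bigotimes_{i\in I_j}H_i$, and set $M_j=\mathcal Y(T^j,D_j)$ and $M=\prod_jM_j$. Convergence of mechanisms always refers to these spaces. A kernel representing a class is called a *version* of it.

## 6. Equilibrium Existence

### 6.1 Approximate Equilibrium

**Theorem 1 (Approximate equilibrium).** *Under Assumptions 1–3, an $(\varepsilon,p)$-equilibrium exists for every $\varepsilon>0$ and every $p\in[1,\infty]$. For $p=\infty$, it can be chosen so that $R_i(t;m)\le\varepsilon$ for every agent $i$ and every $t\in T_i$.*

In the last case the profile is also an equilibrium when the bound is imposed at every type, since this only shrinks the feasible sets. Appendix A contains the proof.

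**Comparison with Roberson's theorem.** Roberson assumes compact metric type spaces, payoffs continuous in types, and bounded continuous densities both across and within teams, the latter bounded away from zero. These conditions imply Assumptions 1–3. His Theorem 1 is thus the case $p=1$ of ours under stronger conditions, together with his baseline assumption, which we do not need.

**Limits of the theorem.** Section 3 shows that $\varepsilon$ cannot be zero. It also shows that the bound cannot be imposed conditionally on the recommendation as well as the type, even in finite games.

Assumption 2 cannot be deleted either. Give each team one agent with constant utility and no individual decision. Every mechanism is then feasible, and an $(\varepsilon,p)$-equilibrium is a Bayesian equilibrium among the principals. Without absolute continuity, Bayesian games with finite action sets may have no Borel equilibrium (Simon, 2003; Simon and Tomkowicz, 2018).

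### 6.2 Comparison with Myerson's Proposition 4

Myerson's Proposition 4 gives a quasi-equilibrium when types and decisions are finite. Part (a) below extends it to all games satisfying Assumptions 1–3.

Part (b) concerns indirect mechanisms. In a *finite mechanism*, agents send messages from finite sets. A finitely supported lottery, depending on the messages, then selects the team-level decision and a private signal for each agent.

**Corollary 1.** *Under Assumptions 1–3, there is a profile $m^*$ such that every $m_j^*$ is exactly incentive compatible against $m^*_{-j}$ and the following hold.*

*(a) There is a sequence $m^k\to m^*$ such that, for every $j$,*
$$V_j(m^*)\ge\limsup_k\ \sup\{V_j(m_j,m^k_{-j}): m_j\text{ is exactly incentive compatible against }m^k_{-j}\}.$$

*(b) For every principal $j$ and every finite mechanism $g$, the game that $g$ induces among her agents, given $m^*_{-j}$, has a Bayesian equilibrium in which she receives at most $V_j(m^*)$.*

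## 7. Exact Equilibrium

We now specialize to contests. Principal $j$ chooses a production plan $y_j$ in a compact metric space $Y_j$, for example a vector of members' outputs. She also chooses reward shares $\gamma_i\ge0$ with $\sum_{i\in I_j}\gamma_i\le1$. Agents make no individual decisions. Team $j$ wins $W_j(\mathbf y)\ge0$, where $W_j$ is continuous in the profile $\mathbf y$ of production plans. Utilities are
$$u_i=\gamma_iW_j(\mathbf y)-c_i(t^j,y_j),\qquad \pi_j=\Big(1-\sum_{i\in I_j}\gamma_i\Big)W_j(\mathbf y).$$
Each cost $c_i$ is bounded, Borel in the team's types $t^j$, and continuous in $y_j$. Types are independent across teams and satisfy Assumptions 1 and 2. They may be correlated within a team. A mechanism is *individually rational* if $U_i(t;m)\ge0$ for almost every type of each member.

**Assumption 4 (Profitable pooling).** For each $j$ there are $y_j^0\in Y_j$ and numbers $b_i\ge0$, $i\in I_j$, such that $c_i(t^j,y_j^0)\le b_i$ for all $t^j$ and
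$$\sum_{i\in I_j}b_i<\min_{y_{-j}}W_j(y_j^0,y_{-j}).$$

**Theorem 2 (Exact equilibrium in team contests).** *In the contest above, under Assumption 4, there is a profile in which each principal maximizes her payoff over all stochastic mechanisms that are exactly incentive compatible and individually rational against the others' mechanisms.*

Roberson's pooling and monotonicity conditions imply Assumption 4. Theorem 2 drops his restrictions to one member per team, scalar types, linear costs, and concave, monotone, Lipschitz contest shares. For example, if zero output is costless, it covers smoothed Tullock shares with any positive exponent and any positive prize. Our equilibrium may randomize over outputs, whereas his additional structure gives deterministic monotone output rules.

The proof, in Appendix B, builds on his use of the pooling plan as a source of budget slack. When rivals' changes leave a promised reward unaffordable, the principal pays the shortfall in a rare pooling event. This preserves all members' incentives at once, so no characterization of jointly deliverable interim rewards is needed.

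## 8. Conclusion

The standard assumptions for Bayesian games suffice for principals to optimize exactly while every type of every agent has arbitrarily small regret. They also suffice for quasi-equilibrium. In contests with a profitable pooling plan, no relaxation is needed for any team size.

The counterexamples cited in Section 6.1 use singular correlation across teams. We do not determine whether Theorem 1 survives singular correlation confined to the members of a team.

## Appendix A. Approximate Equilibrium Existence

We rescale utilities to take values in $[0,1]$, which changes only the unit of $\varepsilon$. We use two published existence theorems.

* **Balder (1988, Theorem 3.1).** A finite-player Bayesian game has an equilibrium in behavior strategies if action sets are compact metric, the prior is absolutely continuous with respect to the product of its marginals, and payoffs are measurable in types, continuous in actions, and dominated by an integrable function.
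* **Fan (1952), Glicksberg (1952).** A correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if it has closed graph and nonempty convex values.

### A.1 Continuity and Convexity of Incentive Constraints

**Lemma 1 (Continuity).** *Let $F\in\mathcal L(\prod_{l=0}^nX_l,\prod_{l=0}^nK_l)$, where $\prod_lX_l$ carries the product measure. For $m\in\prod_{l\ge1}\mathcal Y(X_l,K_l)$, let $F[m]\in\mathcal L(X_0,K_0)$ be obtained by integrating out the coordinates $l\ge1$. Then $m\mapsto F[m]$ is continuous in norm. Consequently $\langle F[m],m_0\rangle$ is jointly continuous in $(m_0,m)$.*

*Proof.* If $F=\prod_lf_l$ with $f_l\in\mathcal L(X_l,K_l)$, then $F[m]=f_0\prod_{l\ge1}\langle f_l,m_l\rangle$, which is continuous. Such products span a dense subspace, by approximation with measurable rectangles and the Stone–Weierstrass theorem. Since $\|F[m]-F'[m]\|\le\|F-F'\|$ for all $m$, continuity extends to every $F$. ∎

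In particular, $V_j(m)=\langle(\pi_jh)[m_{-j}],m_j\rangle$ is continuous on $M$ and affine in $m_j$. Likewise, $\int\varphi\,U_i(\cdot\,;m)\,dH_i$ is continuous on $M$ for each bounded Borel function $\varphi$ on $T_i$.

Fix $i\in I_j$. Let $S_i$ be the space of his teammates' types, with the product of their marginals denoted by $ds$. If he has no teammates, $S_i$ is a point. Put $E_i=\mathcal L(S_i,D_j)$. Integrating out the other teams gives type $t$ the *valuation*
$$w_i(t;m_{-j})=\big((u_ih_i)(t,\cdot)\big)[m_{-j}]\in E_i .$$
It has norm at most one. It is Borel in $t$, because $E_i$ is separable and $\|w_i(t;m_{-j})-f\|$ is Borel for each $f\in E_i$. By Lemma 1, it is norm-continuous in $m_{-j}$ for every $t$. We write $w_i(t)$ when $m_{-j}$ is understood.

For $d\in D_j$, let $d^a$ be $d$ with $x_i$ replaced by $a(z,x_i)$. For $f\in E_i$ and a kernel $m_j$, define
$$Q_i(f,m_j;r,a)=\iint f(s,d^a)\,m_j(dd\mid r,s)\,ds,\qquad \Phi_i(f;m_j)=\sup_{r,a}Q_i(f,m_j;r,a).$$
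Both are $1$-Lipschitz in $f$, and
$$U_i(t;m)=Q_i(w_i(t),m_j;t,\mathrm{id}),\qquad R_i(t;m)=\Phi_i(w_i(t);m_j)-U_i(t;m).$$
Thus regret is Borel in $t$, lies in $[0,1]$, and is convex in the kernel $m_j$. It depends on the opponents only through their classes, and
$$|R_i(t;m_j,m_{-j})-R_i(t;m_j,m'_{-j})|\le2\|w_i(t;m_{-j})-w_i(t;m'_{-j})\|.\tag{1}$$
Regret can depend on the version of $m_j$, because an agent can make a report of probability zero.

**Lemma 2 (Closed graph).** *Suppose that $m^k\to m$, that $\varepsilon_k\to\varepsilon\ge0$, and that the kernel $m_j^k$ is $(\varepsilon_k,p)$-incentive compatible against $m^k_{-j}$. Then some version of $m_j$ is $(\varepsilon,p)$-incentive compatible against $m_{-j}$.*

*Proof.* Fix any version of $m_j$. By separability and a diagonal argument, pass to a subsequence along which $\Phi_i(\cdot\,;m_j^k)$ converges pointwise on $E_i$ to a $1$-Lipschitz function $\Psi_i$, for every $i\in I_j$.

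*Step 1: countably many continuous rules suffice.* Let $x^1,x^2,\dots$ be dense in $A_i$. For each $L$, choose a countable uniformly dense set of continuous maps $\phi$ from $Z_j\times A_i$ to the probability simplex in $\mathbb R^L$. Each $\phi$ defines a randomized rule, which chooses $x^l$ with probability $\phi_l(z,x_i)$. Extend $Q_i$ to these rules by taking expectations. We claim that, for every kernel, every $f$, and every $r$,
$$\sup_\phi Q_i(f,m_j;r,\phi)=\sup_aQ_i(f,m_j;r,a).\tag{2}$$

A randomized rule is a mixture of Borel rules, which gives "$\le$". For the converse, dominated convergence lets us assume that $a$ takes values in $\{x^1,\dots,x^L\}$. Let $\nu$ be the image on $Z_j\times A_i$ of the finite measure $\max_{D_j}|f(s,\cdot)|\,m_j(dd\mid r,s)\,ds$. The values of $\phi$ and $a$ differ by at most
$$\int\sum_l|\phi_l-1_{\{a=x^l\}}|\,d\nu .$$
This can be made arbitrarily small, since continuous simplex-valued maps are $L^1(\nu)$-dense in Borel ones.

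*Step 2: almost every report is controlled.* For fixed $f$, $\phi$, and Borel $B\subseteq T_i$, the integral $\int_BQ_i(f,m_j^k;r,\phi)\,H_i(dr)$ is the pairing of $m_j^k$ with a fixed element of $\mathcal L(T^j,D_j)$. It is at most $H_i(B)\Phi_i(f;m_j^k)$. Passing to the limit gives $Q_i(f,m_j;r,\phi)\le\Psi_i(f)$ for almost every $r$. Apply this to all $\phi$ and a countable dense set of $f$. By (2) and the Lipschitz bounds, there is a Borel null set $N_i$ such that
$$Q_i(f,m_j;r,a)\le\Psi_i(f)\qquad\text{for all }f,\ \text{all }a,\ \text{and all }r\notin N_i .$$

*Step 3: choice of version.* For each $i\in I_j$, treat every report in $N_i$ as one fixed report outside $N_i$. This defines a version $\hat m_j$ of $m_j$. Teammates' truthful reports are almost never redirected, so $\Phi_i(f;\hat m_j)\le\Psi_i(f)$ for all $f$.

Let $p'$ be the conjugate exponent of $p$. For bounded Borel $\varphi\ge0$,
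$$\int\varphi\,R_i(\cdot\,;\hat m_j,m_{-j})\,dH_i\le\int\varphi\,[\Psi_i(w_i(t))-U_i(t;m)]\,dH_i=\lim_k\int\varphi\,R_i(\cdot\,;m^k)\,dH_i\le\varepsilon\|\varphi\|_{p'}.$$
The equality uses Lemma 1 and bounded convergence of $\Phi_i(w_i(t;m^k_{-j});m_j^k)$ to $\Psi_i(w_i(t;m_{-j}))$. Since regret is nonnegative, duality gives the required $L^p$ bound. ∎

### A.2 Approximation by Simple Mechanisms

Call a mechanism *simple* if it depends on each report only through a finite Borel partition and its decisions lie in a finite set. It is then a finite mechanism, with cells as messages and recommendations as signals.

**Lemma 3 (Simple approximation).** *For every profile $m$ of kernels and every $j$, there are simple mechanisms $g^\ell$ such that $V_j(g^\ell,m_{-j})\to V_j(m)$ and*
$$\int\big(R_i(t;g^\ell,m_{-j})-R_i(t;m)\big)^+H_i(dt)\to0\qquad\text{for all }i\in I_j .$$

*Proof.* For each $i\in I_j$, take a refining sequence of finite Borel partitions that generates the $\sigma$-field of $T_i$. Let $\kappa_i^\ell(\cdot\mid t)$ be $H_i$ conditioned on the cell of $t$ in the $\ell$th partition. On null cells, use $H_i$ itself.

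Give $D_j$ the maximum metric. Let $q^\ell:D_j\to D_j$ be a Borel map with finite range that acts coordinate by coordinate and moves points by at most $1/\ell$. The mechanism $g^\ell$ redraws each report independently using $\kappa_i^\ell$, applies $m_j$, and rounds the result by $q^\ell$. It is simple.

For $f\in E_i$, let $P_\ell f$ be its conditional expectation given the product partition of $S_i$, and set
$$e_\ell(f)=\|P_\ell f-f\|+\int\max_{\operatorname{dist}(d,d')\le1/\ell}|f(s,d)-f(s,d')|\,ds .$$
Then $e_\ell(f)\le4\|f\|$, and $e_\ell(f)\to0$ by martingale convergence and dominated convergence.

Given a rule $a$, let $a'$ round its two arguments and then apply $a$. The decisions $(q^\ell d)^a$ and $d^{a'}$ are within $1/\ell$ of each other. Moreover, given the teammates' redrawn reports, their true types are distributed according to $ds$ conditioned on the same product cell. Averaging over true types therefore replaces $f$ by $P_\ell f$. Hence
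$$\Big|Q_i(f,g^\ell;r,a)-\int Q_i(f,m_j;r',a')\,\kappa_i^\ell(dr'\mid r)\Big|\le e_\ell(f).\tag{3}$$
When $a=\mathrm{id}$, (3) also holds with $a'=\mathrm{id}$, because $q^\ell d$ is within $1/\ell$ of $d$.

It follows that $\Phi_i(f;g^\ell)\le\Phi_i(f;m_j)+e_\ell(f)$ and that
$$|U_i(t;g^\ell,m_{-j})-U_i(t;m)|\le e_\ell(w_i(t))+\int\big(\|w_i(t)-w_i(r)\|+|U_i(t;m)-U_i(r;m)|\big)\,\kappa_i^\ell(dr\mid t).$$
For any Bochner integrable function $\psi$ on $T_i$, the integral $\iint\|\psi(t)-\psi(r)\|\,\kappa_i^\ell(dr\mid t)\,H_i(dt)$ is at most twice the $L^1$ distance from $\psi$ to its conditional expectation. It therefore tends to zero. Integrating the two preceding bounds over $t$ proves the assertion about regret.

The calculation in (3), applied to $(\pi_jh)[m_{-j}]$ and the product partition of $T^j$, proves convergence of the principal's payoff. ∎

### A.3 The Random Cutoff

We use the revelation principle in the following form. Let $\sigma$ be a profile of behavior strategies for the members of team $j$ in a mechanism $g$. The direct mechanism $g\circ\sigma$ independently draws a plan for each member from his strategy at his reported type. It plays these plans in $g$, implements the resulting team-level decision, and recommends the actions that the plans prescribe.

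Honest play in $g\circ\sigma$ reproduces $\sigma$. A unilateral deviation reproduces a lottery over the deviator's plans in $g$, while his teammates follow $\sigma$. Therefore:

> **(R)** A type's regret in $g\circ\sigma$ is at most its gain from deviating from $\sigma$ in $g$.

We use this only when $g$ is finite, or when $\sigma$ departs from honesty through countably many plans. In both cases $g\circ\sigma$ is a Borel kernel.

In a finite mechanism, a plan consists of a message and a map from finitely many observations to $A_i$, so plans form a compact metric space. Given $m_{-j}$, expected utilities conditional on the team's types are bounded, Borel in those types, and continuous in plans. Balder's theorem thus applies to the members' game. In equilibrium, almost every type best responds.

**Lemma 4 (Random cutoff).** *Fix $m_{-j}$, a simple mechanism $g$, an integer $L\ge1$, and Borel sets $B_i\subseteq T_i$ for $i\in I_j$. Put $n=|I_j|$ and $\beta=\sum_{i\in I_j}H_i(B_i)$. There is a mechanism $m_j'$ such that, for every $i\in I_j$ and almost every $t$,*
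$$R_i(t;m'_j,m_{-j})\le\begin{cases}0,&t\in B_i,\\ R_i(t;g,m_{-j})+3/L,&t\notin B_i,\end{cases}$$
*and*
$$V_j(m'_j,m_{-j})\ge V_j(g,m_{-j})-(1+nL)^L\beta .$$

*Proof.* Set $B_i^0=B_i$. Given the sets at level $\tau$, define
$$B_i^{\tau+1}=B_i^\tau\cup\big\{t:\Pr(t_{i'}\in B^\tau_{i'}\text{ for some teammate }i'\mid t_i=t)>1/L\big\}.$$
Let $\beta_\tau=\sum_iH_i(B_i^\tau)$. The conditional probability in this display has mean at most $\beta_\tau$. Markov's inequality gives $\beta_{\tau+1}\le(1+nL)\beta_\tau$.

For each $\tau\in\{0,\dots,L-1\}$, consider the members' game under $g$, but compute payoffs as if every type outside $B_i^\tau$ had chosen its honest plan. Balder's theorem still applies. It yields a profile $\sigma^\tau$ in which types outside $B_i^\tau$ are honest and almost every type in $B_i^\tau$ best responds.

By (R), regret in $g^\tau=g\circ\sigma^\tau$ satisfies the following bounds almost everywhere.

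* If $t\in B_i^\tau$, regret is zero.
* If $t\notin B_i^{\tau+1}$, the type is honest and believes, with probability at least $1-1/L$, that all teammates are honest. The payoff of each plan differs by at most $1/L$ from its payoff against honest teammates. Regret is therefore at most $R_i(t;g,m_{-j})+2/L$.
* If $t\in B_i^{\tau+1}\setminus B_i^\tau$, regret is at most $1$.

For each $t$, the last case occurs for at most one $\tau$. If $t\in B_i$, the first case always occurs. Set
$$m'_j=\frac1L\sum_{\tau=0}^{L-1}g^\tau .$$
Convexity of regret gives the first assertion.

Finally, $g^\tau$ agrees with $g$ unless some member's type lies in $B_i^\tau$. This event has probability at most $\beta_\tau\le(1+nL)^L\beta$, which bounds the principal's loss. ∎

Taking $B_i=T_i$ shows that an exactly incentive-compatible mechanism exists against every $m_{-j}$. This mechanism depends on $m_{-j}$, but we will need it only at one opponents' profile at a time. For this reason no baseline assumption is required.

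**Lemma 5 (Stability).** *Let $m$ be a profile of kernels, let $m^k_{-j}\to m_{-j}$, and let $\delta>0$. For all large $k$, there is a mechanism $m_j^k$ such that $V_j(m_j^k,m^k_{-j})\ge V_j(m)-\delta$ and*
$$R_i(t;m_j^k,m^k_{-j})\le R_i(t;m)+\delta\qquad\text{for every }i\in I_j\text{ and almost every }t .$$

*Proof.* Choose an integer $L\ge6/\delta$, and then $\beta>0$ with $(1+|I_j|L)^L\beta\le\delta/2$. By Lemma 3, there is a simple $g$ satisfying
$$V_j(g,m'_{-j})>V_j(m)-\frac\delta2,\qquad \sum_{i\in I_j}\int\big(R_i(t;g,m'_{-j})-R_i(t;m)\big)^+H_i(dt)<\frac{\beta\delta}2$$
at $m'_{-j}=m_{-j}$. By Lemma 1, inequality (1), and bounded convergence, both inequalities also hold at $m'_{-j}=m^k_{-j}$ for all large $k$. For such $k$, put
$$B_i=\{t:R_i(t;g,m^k_{-j})>R_i(t;m)+\delta/2\}.$$
Markov's inequality gives $\sum_iH_i(B_i)\le\beta$. Lemma 4, applied against $m^k_{-j}$, provides the required mechanism. ∎

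### A.4 Existence of Equilibria

**Lemma 6 (Fixed point).** *For each $j$, let $\mathcal F_j:M_{-j}\rightrightarrows M_j$ have closed graph and nonempty convex values. Suppose that, whenever $m_j\in\mathcal F_j(m_{-j})$ and $m^k_{-j}\to m_{-j}$,*
$$\liminf_k\ \max_{m'_j\in\mathcal F_j(m^k_{-j})}V_j(m'_j,m^k_{-j})\ge V_j(m).\tag{4}$$
*Then there is a profile $m$ in which each $m_j$ maximizes $V_j(\cdot,m_{-j})$ over $\mathcal F_j(m_{-j})$.*

*Proof.* Best-response sets are nonempty and convex, because feasible sets are compact and convex and $V_j$ is continuous and affine in $m_j$. Suppose that $m^k\to m$ and that $m_j^k$ is a best response to $m^k_{-j}$. Then $m_j$ is feasible. By (4), $V_j(m)=\lim_kV_j(m^k)$ is at least the payoff of every element of $\mathcal F_j(m_{-j})$. The best-response correspondences thus have closed graphs. Apply the Fan–Glicksberg theorem to their product. ∎

**Proof of Theorem 1.** Let $\mathcal F_j(m_{-j})$ consist of the classes that have an $(\varepsilon,p)$-incentive-compatible version. This correspondence has nonempty values by Lemma 4, convex values by convexity of regret, and closed graph by Lemma 2.

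To verify (4), take a feasible version $m_j$ and a mechanism $m_j^0$ that is exactly incentive compatible against $m_{-j}$. For $\theta\in(0,1)$, the mixture $(1-\theta)m_j+\theta m_j^0$ is $((1-\theta)\varepsilon,p)$-incentive compatible and gives the principal at least $V_j(m)-\theta$. Apply Lemma 5 to this mixture with $\delta=\theta\varepsilon$. For all large $k$, we obtain a mechanism that is feasible against $m^k_{-j}$ and has payoff at least $V_j(m)-\theta-\theta\varepsilon$. Letting $\theta\downarrow0$ proves (4).

Lemma 6 gives a fixed point. Choosing a feasible version of each coordinate yields an $(\varepsilon,p)$-equilibrium $m$, since the choice of version affects neither the principals' payoffs nor the other teams' regrets.

Now let $p=\infty$. The Borel sets $N_i=\{t:R_i(t;m)>\varepsilon\}$ are null. For $i\in I_j$, take a dense sequence $(f_l)$ in $E_i$ and plans $(r_l,a_l)$ with
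$$Q_i(f_l,m_j;r_l,a_l)\ge\Phi_i(f_l;m_j)-\varepsilon/3 .$$
Let each type $t\in N_i$ use $(r_l,a_l)$ for the least $l$ with $\|w_i(t)-f_l\|\le\varepsilon/3$. By the Lipschitz bounds, this plan is $\varepsilon$-optimal for $t$ against honest teammates. Let all other types be honest, and call the resulting profile $\sigma$.

The kernel $m_j\circ\sigma$ is a version of $m_j$. Every type believes that its teammates are almost surely honest under $\sigma$. By (R), every type has regret at most $\varepsilon$ in $m_j\circ\sigma$. Making this change for all teams completes the proof. ∎

**Proof of Corollary 1.** Take $(\varepsilon_k,\infty)$-equilibria $m^k$ with $\varepsilon_k\downarrow0$, and pass to a subsequence converging to some $m^*$. By Lemma 2, the coordinates of $m^*$ have exactly incentive-compatible versions. Any mechanism that is exactly incentive compatible against $m^k_{-j}$ is feasible in the $k$th game, so its payoff is at most $V_j(m^k)$. Since $V_j(m^k)\to V_j(m^*)$, part (a) follows.

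For (b), let $\sigma^k$ be a Bayesian equilibrium of the members' game under $g$, given $m^k_{-j}$. By (R), $g\circ\sigma^k$ is exactly incentive compatible against $m^k_{-j}$. The principal therefore receives at most $V_j(m^k)$ under $\sigma^k$.

Each member's strategies form a compact space $\mathcal Y(T_i,K_i)$, where $K_i$ is his set of plans. Along a subsequence, $\sigma^k\to\sigma$. By Lemma 1, all ex ante payoffs are jointly continuous in the members' strategies and $m_{-j}$. Hence $\sigma$ is an equilibrium given $m^*_{-j}$, and it gives the principal at most $V_j(m^*)$. ∎

## Appendix B. Proof of the Exact Contest Theorem

We return to the original utility scale and apply Lemma 6. Let $\mathcal F_j(m_{-j})$ consist of the classes with an exactly incentive-compatible and individually rational version.

**Step 1: the feasible correspondence.** The values of $\mathcal F_j$ are convex. Individual rationality says that $\int\varphi\,U_i\,dH_i\ge0$ for all bounded Borel $\varphi\ge0$, which is a closed condition by Lemma 1. Together with Lemma 2, this shows that the graph is closed.

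Fix $j$. Let $\overline W(y)$ be the expectation of $W_j(y,y_{-j})$ under $m_{-j}$. By independence across teams, the decision $(y,\gamma)$ gives member $i$ an expected reward of $\gamma_i\overline W(y)$, whatever his team's types and reports. The constant mechanism with plan $y_j^0$ and shares $b_i/\overline W(y_j^0)$ is feasible by Assumption 4. Thus $\mathcal F_j$ has nonempty values.

**Step 2: paying the shortfall.** Let $m_j$ be a feasible kernel against $m_{-j}$, and let $m^k_{-j}\to m_{-j}$. Write $\overline W^k$ for expected winnings against $m^k_{-j}$. Lemma 1, with $X_0$ a point and $K_0=Y_j$, gives
$$\eta_k:=\max_y|\overline W^k(y)-\overline W(y)|\to0 .$$
Put
$$\zeta=\min_{y_{-j}}W_j(y_j^0,y_{-j})-\sum_{i\in I_j}b_i>0,\qquad \theta_k=\frac{\eta_k}\zeta+\frac1k ,$$
and take $k$ large enough that $\theta_k<1$.

Define $m_j^k$ as follows. After receiving the reports, draw $(y,\gamma)$ from $m_j$ and compute the shortfalls
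$$e_i=\gamma_i\big(\overline W(y)-\overline W^k(y)\big)^+,\qquad\text{so that }\sum_ie_i\le\eta_k .$$

* With probability $1-\theta_k$, implement $y$ with shares $\gamma_i\min\{1,\overline W(y)/\overline W^k(y)\}$. Use the shares $\gamma_i$ if $\overline W^k(y)=0$. Member $i$'s expected reward is $\gamma_i\overline W(y)-e_i$.
* With probability $\theta_k$, implement $y_j^0$ with shares
$$\frac{b_i+(1-\theta_k)e_i/\theta_k}{\overline W^k(y_j^0)} .$$

The shares in the second case sum to at most one, since their numerators sum to at most $\sum_ib_i+\eta_k/\theta_k\le\sum_ib_i+\zeta\le\overline W^k(y_j^0)$.

**Step 3: incentives and payoffs.** Condition on the team's true types $t^j$ and on the draw $(y,\gamma)$. The shortfall terms cancel, and member $i$'s expected utility against $m^k_{-j}$ is
$$(1-\theta_k)\big[\gamma_i\overline W(y)-c_i(t^j,y)\big]+\theta_k\big[b_i-c_i(t^j,y_j^0)\big].$$
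The first bracket is his utility under the original profile. The second is nonnegative and does not depend on the reports. Every gain from misreporting is therefore multiplied by $1-\theta_k$, and individual rationality is preserved. Hence $m_j^k\in\mathcal F_j(m^k_{-j})$.

In the first case of Step 2, the principal's expected residual is at least $(1-\sum_i\gamma_i)\overline W(y)-\eta_k$. In the second, it is nonnegative. Consequently
$$V_j(m_j^k,m^k_{-j})\ge(1-\theta_k)\big(V_j(m)-\eta_k\big)\longrightarrow V_j(m).$$
This proves (4), and Lemma 6 gives the equilibrium. ∎

## References

Attar, A., E. Campioni, and G. Piaser (2023). Equilibrium (non-)existence in games with competing principals. *Economics Letters* 222, 110932.

Balder, E. J. (1988). Generalized equilibrium results for games with incomplete information. *Mathematics of Operations Research* 13, 265–276.

Debreu, G. (1952). A social equilibrium existence theorem. *Proceedings of the National Academy of Sciences* 38, 886–893.

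Engl, G. (1995). Lower hemicontinuity of the Nash equilibrium correspondence. *Games and Economic Behavior* 9, 151–160.

Fan, K. (1952). Fixed-point and minimax theorems in locally convex topological linear spaces. *Proceedings of the National Academy of Sciences* 38, 121–126.

Forges, F., F. Koessler, and A. Salamanca (2024). Interacting mechanisms: A perspective on generalized principal–agent problems. *Journal of Mathematical Economics* 114, 103023.

Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proceedings of the American Mathematical Society* 3, 170–174.

Kadan, O., P. J. Reny, and J. M. Swinkels (2017). Existence of optimal mechanisms in principal-agent problems. *Econometrica* 85, 769–823.

Kajii, A., and S. Morris (1998). Payoff continuity in incomplete information games. *Journal of Economic Theory* 82, 267–276.

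Milgrom, P. R., and R. J. Weber (1985). Distributional strategies for games with incomplete information. *Mathematics of Operations Research* 10, 619–632.

Monderer, D., and D. Samet (1989). Approximating common knowledge with common beliefs. *Games and Economic Behavior* 1, 170–190.

Myerson, R. B. (1982). Optimal coordination mechanisms in generalized principal–agent problems. *Journal of Mathematical Economics* 10, 67–81.

Roberson, B. (2026). Interacting principal-agent games. arXiv:2602.20281, version of November 2026.

Rubinstein, A. (1989). The electronic mail game: Strategic behavior under "almost common knowledge." *American Economic Review* 79, 385–391.

Simon, L. K., and W. R. Zame (1990). Discontinuous games and endogenous sharing rules. *Econometrica* 58, 861–872.

Simon, R. S. (2003). Games of incomplete information, ergodic theory, and the measurability of equilibria. *Israel Journal of Mathematics* 138, 73–92.

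Simon, R. S., and G. Tomkowicz (2018). A Bayesian game without $\epsilon$-equilibria. *Israel Journal of Mathematics* 227, 215–231.

Varghese, G., and N. A. Lynch (1996). A tradeoff between safety and liveness for randomized coordinated attack. *Information and Computation* 128, 57–71.
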